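# What Bids Reveal When Information Is Unknown: Closed-Form Identified Sets for Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

Syrgkanis, Tamer and Ziani (2017) showed that the value distributions consistent with auction data under some information structure are the feasible points of a large linear program. We solve this identification problem in closed form for continuous bids. With common values, two families of regret inequalities always bound the identified set. They describe it exactly for second-price auctions, for regular i.i.d. bids in any standard auction, and for two-bidder first-price auctions with Milgrom–Weber bids. For first-price auctions with any number of bidders, any asymmetry and any dependence, the sharp bounds on the mean value are $R$ and $(n\bar b-R)/(n-1)$, where $R$ is revenue and $\bar b$ is the top of the bid support. Bids never reject zero bidder profit, so they cannot show that another mechanism would earn more. With private values, the only restriction on the winner's markup is a bound on its harmonic mean. This gives sharp bounds on value distributions and a sharp lower bound on counterfactual revenue. Finally, the point identification theorem stated by Syrgkanis, Tamer and Ziani for independent private values fails for every smooth, strictly regular i.i.d. bid distribution.

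## 1 Introduction

Structural work on auctions turns bids into valuations by assuming what the bidders know, and this assumption can seldom be checked. Bergemann and Morris (2016) and Bergemann, Brooks and Morris (2017, BBM) showed how to predict behavior without it. Syrgkanis, Tamer and Ziani (2017, STZ) showed how to interpret data without it: a value distribution explains the bids under some information structure exactly when a linear program is feasible. That program has a variable for each combination of a value and a bid profile. It is solved on a grid, and it does not display which features of the value distribution the data determine.

In this paper we find those features. The simplest case to state is a common value auction with regular i.i.d. bids. Let $\xi_{(1)}$ and $\xi_{(2)}$ be the two highest pseudo-values, computed as if values were private. Then a distribution of the common value $v$ is in the identified set if and only if
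$$
\xi_{(2)}\ \le_{icx}\ v\ \le_{icv}\ \xi_{(1)},
$$
where $\le_{icx}$ and $\le_{icv}$ are the increasing convex and increasing concave orders. This holds for any number of bidders and any standard payment rule. It is a case of Theorem 1, which also covers dependent bids.

Theorem 2 gives the sharp bounds on the mean common value in first-price auctions, with no symmetry, independence or affiliation. Its lower bound equals revenue in every standard auction. STZ close by suggesting that bid data could guide the design of better mechanisms. With common values there is a firm limit to this: any data set that fits the model also fits an environment in which the current auction extracts all surplus.

Private values behave differently. Theorem 3 shows that the usual first-price inversion is the sharp lower bound on bidder surplus. It also gives pointwise sharp bounds on each value distribution, in the manner of Haile and Tamer (2003). Section 4.1 of STZ states that independence makes the inversion exact under every information structure. Theorem 4 shows that this is false, even for arbitrarily weak extra signals.

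Apart from STZ, the closest work is BBM, who characterize the lowest winning-bid distribution for a given prior and note the implications for identification from winning bids. For independent bids, their uniform upward deviations give one of our two families of inequalities. The model in which the value is the highest signal (Bulow and Klemperer, 2002; Bergemann, Brooks and Morris, 2020) is one endpoint of our construction. Laffont and Vuong (1996) showed that bids do not distinguish common from private values in the affiliated model, and Tang (2011) bounds counterfactual revenue in that model. Doval, Eilat, Liu and Zhou (2024) characterize the priors consistent with observed actions in single-agent problems and some simple games.

Several of our tools are borrowed. Ironing is due to Myerson (1981), and inference from regret appears in Nekipelov, Syrgkanis and Tardos (2015). Armstrong (2013) showed that ignoring unobserved auction heterogeneity bounds bidder profits, and Theorem 3(b) is a sharp version of that idea under arbitrary information. Chassang, Kawai, Nakabayashi and Ortner (2022) use information-free deviation constraints to screen for collusion. Our private value construction resembles the market segments of Bergemann, Brooks and Morris (2015).

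Section 2 sets up the model. Sections 3 and 4 treat common and private values. Section 5 gives a finite sample confidence set, and Section 6 says what remains open. References to parts of STZ are to its arXiv version.

## 2 Bayes-Correlated Equilibria and the Marginal Cost of Winning

There are $n\ge2$ risk-neutral bidders and one item. Bids are nonnegative, the highest bid wins, and bidder $i$ pays $p_i(B)\ge0$. The analyst knows the law $\phi$ of $B=(B_1,\dots,B_n)$. Write $B_{(1)}\ge B_{(2)}$ for the two highest bids, $M_i=\max_{j\ne i}B_j$, and
$$
G_i(x|b)=\Pr[M_i\le x\mid B_i=b],\qquad C_i(x|b)=E[p_i(x,B_{-i})\mid B_i=b].
$$
Expected revenue is $R=\sum_iR_i$, where $R_i=E\,p_i(B)$.

**Assumption 1.** The law $\phi$ has a density that is positive almost everywhere on $S^n$ and zero elsewhere, where $S=[\underline b,\bar b]$. Payments are bounded on $S^n$. For almost every $b$, the function $C_i(\cdot|b)$ is continuous and nondecreasing, and $C_i(\underline b|b)=0$.

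We maintain this assumption and call such auctions *standard*. The conditions on payments hold in first-price and second-price auctions, and in all-pay auctions with $\underline b=0$. A deviation outside $S$ is no better than the nearest endpoint of $S$.

### 2.1 The Identification Question

A *Bayes-correlated equilibrium* (BCE) is a joint law of values and bids in which each bid is optimal given that bid and the bidder's minimal signal. With common values the minimal signal is empty. With private values it is the bidder's own value.

BCE are exactly the outcomes of Bayes–Nash equilibria under information structures that contain the minimal signals (Bergemann and Morris, 2016). In one direction, average the equilibrium inequalities. In the other, give each bidder her bid as an additional signal. As in STZ, the *identified set* consists of the value distributions that occur in some BCE with bid law $\phi$.

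Suppose $v$ is a common value and $w=E[v|B]$. The BCE conditions say that, for every $i$ and almost every $b$,
$$
E[w\,1\{x<M_i\le b\}\mid B_i=b]\ \ge\ C_i(b|b)-C_i(x|b)\qquad(\underline b\le x\le b),\tag{1}
$$
$$
E[w\,1\{b<M_i\le x\}\mid B_i=b]\ \le\ C_i(x|b)-C_i(b|b)\qquad(b\le x\le\bar b).\tag{2}
$$
Condition (1) involves only auctions that $i$ wins, and it survives an increase in $w$. Condition (2) involves only auctions that $i$ loses, and it survives a decrease in $w$.

### 2.2 Regret and Ironed Marginal Cost

A bidder who valued the item at a constant $c$ would gain
$$
\Delta_i(c,x|b)=\big[cG_i(x|b)-C_i(x|b)\big]-\big[cG_i(b|b)-C_i(b|b)\big]
$$
by moving from $b$ to $x\in S$. Define the *downward* and *upward regret curves* by
$$
\rho^-(c)=\sum_iE\Big[\max_{x\le B_i}\Delta_i(c,x|B_i)\Big],\qquad
\rho^+(c)=\frac1{n-1}\sum_iE\Big[\max_{x\ge B_i}\Delta_i(c,x|B_i)\Big].
$$
Both depend only on the data and the auction rules.

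Fix $i$ and $b$, and put $q_0=G_i(b|b)$. The function $G_i(\cdot|b)$ is an increasing bijection from $S$ to $[0,1]$, so we can define a cost curve $k$ by $k(G_i(x|b))=C_i(x|b)$. Let $k^-$ be the greatest convex minorant of $k$ on $[0,q_0]$, and let $k^+$ be the greatest convex minorant on $[q_0,1]$. Each is continuous and nondecreasing, and each agrees with $k$ at the ends of its interval.

Given $B_i=b$, the variable $Q_i=G_i(M_i|b)$ is uniform, and $i$ wins when $Q_i<q_0$. Her *ironed marginal cost* is
$$
W_i=(k^-)'(Q_i)\ \text{ if $i$ wins},\qquad W_i=(k^+)'(Q_i)\ \text{ if $i$ loses}.
$$
It is a nonnegative function of $B$. It is integrable because $E[W_i|B_i=b]=k(1)$.

**Lemma 1.** *Conditions (1) and (2) hold for bidder $i$ with $w=W_i$. Moreover,*
$$
\rho^-(c)=\sum_iE\big[(W_i-c)_+;\ i\text{ wins}\big],\qquad
\rho^+(c)=\frac1{n-1}\sum_iE\big[(c-W_i)_+;\ i\text{ loses}\big].
$$

*Proof.* Let $q=G_i(x|b)$. With $w=W_i$, the left side of (1) is $k(q_0)-k^-(q)\ge k(q_0)-k(q)$. The left side of (2) is $k^+(q)-k(q_0)\le k(q)-k(q_0)$.

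A function and its greatest convex minorant have the same affine minorants. So replacing $k$ by $k^\pm$ does not change the maximum of $cq-k(q)$ on the corresponding interval. Hence
$$
\max_{x\le b}\Delta_i(c,x|b)=\max_{q\le q_0}\int_q^{q_0}\big((k^-)'-c\big)=\int_0^{q_0}\big((k^-)'-c\big)_+,
$$
where the last step uses that $(k^-)'$ is nondecreasing. In the same way, $\max_{x\ge b}\Delta_i=\int_{q_0}^1(c-(k^+)')_+$. Take expectations and sum over $i$. ∎

## 3 Common Value Auctions

The value lies in $[0,H]$ and has a finite mean. We allow $H=\infty$. Let $\Pi$ be the identified set for its distribution. Only $E[v|B]$ enters (1) and (2), so $\Pi$ is convex and is closed under mean-preserving spreads within $[0,H]$.

Write $X\le_{icx}Y$ if $E(X-c)_+\le E(Y-c)_+$ for all $c$. Write $X\le_{icv}Y$ if $E(c-X)_+\ge E(c-Y)_+$ for all $c$. We use Strassen's theorem (Strassen, 1965): if $X\le_{icx}Y$ and the two have the same finite mean, they can be coupled so that $E[Y|X]=X$.

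### 3.1 The Identified Set

Let $\underline W$ be the winner's ironed marginal cost, and let $\overline W$ be the smallest ironed marginal cost among the losers. Call the data *ordered* if $\underline W\le\overline W$ almost surely. Call them *aligned* if all losers have the same $W_j$ almost surely.

Two familiar classes of data will appear.

- *Regular i.i.d. bids.* The bids are i.i.d., the rules are symmetric, and the common cost curve $k$ is convex. Convexity says that each interior bid is a best response for some private value. That value is the pseudo-value $\xi(b)=k'(G(b))$, where $G$ is the distribution of $M_i$. In a first-price auction, $\xi(b)=b+G(b)/G'(b)$ is the inversion of Guerre, Perrigne and Vuong (2000, GPV).

- *Milgrom–Weber bids.* The auction is first-price, $\phi$ is symmetric, and $G(\cdot|b)$ has a continuous positive density $g(\cdot|b)$ on the interior of $S$. The function $\xi(x|b)=x+G(x|b)/g(x|b)$ is nonincreasing in $b$, and $\xi(b|b)$ is nondecreasing. Both monotonicity properties hold in the symmetric equilibrium of the affiliated model of Milgrom and Weber (1982).

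**Theorem 1.**

*(a) Every $\pi\in\Pi$ satisfies*
$$
E_\pi(v-c)_+\ge\rho^-(c)\quad\text{and}\quad E_\pi(c-v)_+\ge\rho^+(c)\qquad\text{for all }c\ge0.\tag{3}
$$

*(b) If the data are ordered, $\Pi$ contains every $\pi$ on $[0,H]$ with $\underline W\le_{icx}v\le_{icv}\overline W$. If they are also aligned, this condition is the same as (3), and it characterizes $\Pi$.*

*(c) Milgrom–Weber bids are ordered for every $n$. The data are ordered and aligned, so that (3) characterizes $\Pi$, in each of the following cases:*

1. *a second-price auction, with any $n$ and any $\phi$; here $\underline W=B_{(2)}$ and $\overline W=B_{(1)}$;*
2. *any standard auction with regular i.i.d. bids and any $n$; here $\underline W=\xi(B_{(2)})$ and $\overline W=\xi(B_{(1)})$;*
3. *a first-price auction with Milgrom–Weber bids and $n=2$.*

*Proof.* (a) For $x\le b$, condition (1) gives
$$
\Delta_i(c,x|b)\le E[(v-c)1\{x<M_i\le b\}\mid B_i=b]\le E[(v-c)_+1\{i\text{ wins}\}\mid B_i=b].
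$$
For $x\ge b$, condition (2) gives in the same way
$$
\Delta_i(c,x|b)\le E[(c-v)_+1\{i\text{ loses}\}\mid B_i=b].
$$
Maximize over $x$, take expectations and sum over $i$. Each auction has one winner and $n-1$ losers, so (3) follows.

(b) Any $w$ with $\underline W\le w\le\overline W$ is at least $W_i$ when $i$ wins and at most $W_i$ when $i$ loses. By Lemma 1, it satisfies (1) and (2). Consider the family
$$
w_t=\operatorname{median}\{\underline W,\ t,\ \overline W\},\qquad t\in[0,\infty].
$$
Let $\pi$ satisfy the two order conditions and have mean $\mu$. Then $E\underline W\le\mu\le E\overline W$. The mean of $w_t$ moves continuously between these two numbers, so we can choose $t$ with $Ew_t=\mu$.

For $c\ge t$ we have $(w_t-c)_+=(\underline W-c)_+$, and therefore $E(w_t-c)_+\le E_\pi(v-c)_+$.

For $c\le t$ we have $(c-w_t)_+=(c-\overline W)_+$, and therefore $E(c-w_t)_+\le E_\pi(c-v)_+$. Because the means are equal, this again says that $E(w_t-c)_+\le E_\pi(v-c)_+$.

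By Strassen's theorem we can draw $v\sim\pi$ given $w_t$, conditionally independently of $B$, so that $E[v|B]=w_t$. This is a BCE with bid law $\phi$.

By Lemma 1, $\rho^-(c)=E(\underline W-c)_+$. For aligned data, also $\rho^+(c)=E(c-\overline W)_+$. So the order conditions are (3), which is necessary by (a).

(c) In a second-price auction, $k'(q)$ is the $q$-quantile of $M_i$ given $B_i$. So $k$ is convex and $W_i=M_i$. With regular i.i.d. bids, $W_i=\xi(M_i)$. The winner has $M_i=B_{(2)}$ and every loser has $M_i=B_{(1)}$. This proves cases 1 and 2.

For Milgrom–Weber bids, fix $b$ and note that $k'(G(y|b))=\xi(y|b)$. Take $x>b$ such that $k^+$ is differentiable at $q=G(x|b)$, and put $\lambda=\xi(x|x)$. For $y\ge x$ we have $\xi(y|b)\ge\xi(y|y)\ge\lambda$. So the line of slope $\lambda$ through $(q,k^+(q))$ lies below $k$ on $[q,1]$.

Suppose $(k^+)'(q)<\lambda$. By convexity the line then also lies below $k^+$ on $[q_0,q]$. It is therefore an affine minorant of $k$, hence of $k^+$, and it touches $k^+$ at $q$. This forces $(k^+)'(q)=\lambda$, a contradiction. Thus every loser has $W_j\ge\xi(B_{(1)}|B_{(1)})$.

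For $y\le x<b$ we have $\xi(y|b)\le\xi(y|y)\le\xi(x|x)$. The mirror argument for $k^-$ gives $\underline W\le\xi(B_{(2)}|B_{(2)})$. So the data are ordered. When $n=2$ there is only one loser, so they are aligned. ∎

**Example.** Take a first-price auction with two bids that are i.i.d. uniform on $[0,1/2]$. Then $\xi(b)=2b$. A distribution on $[0,H]$ is in $\Pi$ exactly when its mean is in $[1/3,2/3]$ and
$$
E(v-c)_+\ge\tfrac13(1-c)^3,\qquad E(c-v)_+\ge\tfrac13c^3\qquad(0\le c\le1).
$$
The upper bound on the mean that STZ derive from BBM is $2\sqrt{RH}-R$. It is about $0.82$ at $H=1$ and grows without limit in $H$. The sharp bound is $2/3$ for all $H\ge1$.

**Remark 1.** Consider Milgrom–Weber bids with $n\ge3$ and $\underline W\le H$. Parts (a) and (b) give outer and inner bounds on $\Pi$ that share their first condition. The law of $\underline W$ is the least element of $\Pi$ in the order $\le_{icx}$. So it gives the sharp lower bound on $Ef(v)$ for every increasing convex $f$.

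### 3.2 Identified Set of the Mean

The next result needs neither ordering nor alignment.

**Theorem 2.** *Suppose $\Pi$ is not empty.*

*(a) In any standard auction and for any $H$, the smallest mean in $\Pi$ is $R$.*

*(b) In a first-price auction with $H=\infty$, the means in $\Pi$ form an interval with endpoints*
$$
R\qquad\text{and}\qquad\bar\mu=\frac{n\bar b-R}{n-1}.
$$
*If $\Pi$ is nonempty for some finite $H$, the upper endpoint for finite $H$ increases to $\bar\mu$ as $H\to\infty$.*

*Proof.* (a) Condition (1) at $x=\underline b$ gives $E[v;\,i\text{ wins}]\ge R_i$. Hence $Ev\ge R$.

Now take any $w$ with values in $[0,H]$ that satisfies (1) and (2). The left side of (1) is continuous in $x$. It vanishes at $x=b$, and it is at least $C_i(b|b)$ at $x=\underline b$. Let $x_i(b)$ be the largest $x\le b$ at which it equals $C_i(b|b)$. On the event that $i$ wins, set
$$
w^0=w\,1\{M_i>x_i(B_i)\}.
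$$
For $x\ge x_i(b)$, the left side of (1) is unchanged. For $x<x_i(b)$ it equals $C_i(b|b)$, so (1) still holds. Condition (2) holds because $w^0\le w$. Thus $v=w^0$ defines a BCE, and
$$
E[w^0;\,i\text{ wins}]=R_i\quad\text{for each }i.\tag{4}
$$
In particular, $Ew^0=R$.

(b) Condition (2) at $x=\bar b$ gives $E[v;\,i\text{ loses}]\le\bar b-R_i$. Summing over $i$ gives $Ev\le\bar\mu$.

To approach this bound, let $s_j(x|b)\ge0$ be the slack in bidder $j$'s condition (2) under $w^0$. It is continuous in $x$. By (4),
$$
E\,s_j(\bar b|B_j)=\bar b-R_j-(R-R_j)=\bar b-R>0.
$$
For small $\delta>0$, define
$$
\sigma_j(b)=1\{b<\bar b-\delta\}\min_{\bar b-\delta\le x\le\bar b}s_j(x|b),\qquad a_j=E\sigma_j(B_j),\qquad a=\min_ja_j.
$$
By monotone convergence, $a\to\bar b-R$ as $\delta\downarrow0$. Let $f$ be the joint density of the bids and let $f_j$ be its marginals. Then $h_j=\sigma_jf_j/a_j$ is a probability density. For $\mathbf b\in S^n$, set
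$$
w(\mathbf b)=w^0(\mathbf b)+\frac{a}{(n-1)f(\mathbf b)}\sum_i\frac{1\{b_i>\bar b-\delta\}}{\delta}\prod_{j\ne i}h_j(b_j).
$$
Condition (1) holds because $w\ge w^0$. The added term is positive only when exactly one bid exceeds $\bar b-\delta$. So it does not enter (2) when $b>\bar b-\delta$ or when $x\le\bar b-\delta$. In the remaining case, it raises the left side of bidder $j$'s condition by at most
$$
\frac{a\,h_j(b)}{f_j(b)}\le\sigma_j(b)\le s_j(x|b).
$$
Hence $v=w$ defines a BCE. Its mean is $R+na/(n-1)$, which tends to $\bar\mu$. Convexity of $\Pi$ gives the interval.

Finally, if $w^0\le H$, then $\min\{w,H\}$ lies between $w^0$ and $w$. It therefore satisfies (1) and (2). Letting $H\to\infty$ and then $\delta\downarrow0$ proves the last claim. ∎

**Remark 2.** For symmetric data, the first-order bound in Appendix A.2 of STZ equals $E\xi(B_{(1)}|B_{(1)})$. Integrating the marginal cost from $b$ to $\bar b$ shows that $\bar\mu=\frac1{n-1}\sum_jE[\xi(M_j|B_j);\,j\text{ loses}]$. For regular i.i.d. bids the two coincide, so their bound is sharp. For Milgrom–Weber bids with $\xi(x|b)$ strictly decreasing in $b$, their bound is below $\bar\mu$ and is not valid.

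### 3.3 Robust Counterfactual Analysis

STZ bound a counterfactual by ranging over all $\pi\in\Pi$ and all BCE of the new mechanism. Bergemann, Brooks and Morris (2022) instead hold the unknown information fixed. Part (a) below applies under either convention. Part (b) uses the familiar fact that two-point priors are extreme in the convex order; see, for example, Zhang (2026).

**Corollary 1.** *Suppose $\Pi$ is not empty.*

*(a) Some prior and information structure generate the data and have the following property. No equilibrium of any single-item mechanism in which each bidder can secure a payoff of zero raises more than $R$.*

*(b) Let $H<\infty$. Fix a new mechanism and a metric that is affine in $v$, such as revenue or surplus. The STZ counterfactual bounds equal those generated by the priors on $\{0,H\}$ whose mean is in the identified interval.*

*(c) Let $H=\infty$, and take finitely many first-price data sets, possibly with different $n$. Suppose each has a nonempty identified set, and let $R^\ell$ and $\bar\mu^\ell$ be its endpoints. One prior explains them all if $\max_\ell R^\ell<\min_\ell\bar\mu^\ell$. No prior does if $\max_\ell R^\ell>\min_\ell\bar\mu^\ell$.*

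*Proof.* (a) Let the signals be $B_1,\dots,B_n$ and let $v=w^0$. Total surplus is at most $Ew^0=R$, and bidders' payoffs are nonnegative.

(b) In any BCE of the new mechanism, replace $v$ by a variable that equals $H$ with conditional probability $v/H$ and zero otherwise. Incentives and the metric do not change. The new prior is a mean-preserving spread of the old one, so it is in $\Pi$.

(c) The second claim is immediate from Theorem 2. For the first, choose priors $\pi^\ell$, one from each identified set, with a common mean. The function $c\mapsto\max_\ell E_{\pi^\ell}(v-c)_+$ is convex and has the same asymptotes as each of its terms. So it equals $E_\pi(v-c)_+$ for a distribution $\pi$ with that mean. This $\pi$ is a mean-preserving spread of every $\pi^\ell$. ∎

## 4 Private Value Auctions

We now consider first-price auctions in which bidder $i$ knows her value $v_i$. No upper bound is placed on values. We exclude weakly dominated bids by requiring $B_i\le v_i$.

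Let $\Gamma$ be the distribution function of $M_i$ given $(v_i,B_i)=(v,b)$. A tie at a deviating bid can be broken by bidding slightly more. So the BCE condition is
$$
(v-x)\Gamma(x)\le(v-b)\Gamma(b)\qquad\text{for all }x<v.\tag{5}
$$

### 4.1 Sharp Bounds with Unrestricted Dependence

We assume that the classical inversion of Li, Perrigne and Vuong (2002) rationalizes the data.

**Assumption 2.** For each $i$ and almost every $b$, the function $G_i(\cdot|b)$ has a positive derivative $g_i(b|b)$ at $b$. With $m_i(b)=G_i(b|b)/g_i(b|b)$, the bid $b$ maximizes $(b+m_i(b)-x)G_i(x|b)$ over $x$.

Milgrom–Weber bids satisfy this assumption. Write $m^*=m_i(B_i)$ on the event that $i$ wins. This is the classical estimate of the winner's markup.

**Theorem 3.** *Let Assumption 2 hold.*

*(a) Probability kernels $\nu_i(\cdot|b)$ on $[0,\infty)$ are the laws of $v_i-B_i$ given $\{B_i=b,\ i\text{ wins}\}$ in some BCE if and only if*
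$$
\int\frac{\nu_i(dz|b)}{z}\le\frac1{m_i(b)}\qquad\text{for all $i$ and almost all $b$}.\tag{6}
$$

*(b) Expected bidder surplus is at least $Em^*$, and every finite number at or above this bound is consistent with the data.*

*(c) For each $r>0$, the following bounds are sharp:*
$$
\Pr[v_i>r]\ge\Pr[B_i>r]+E\Big[\big(G_i(B_i|B_i)-(r-B_i)g_i(B_i|B_i)\big)_+;\ B_i\le r\Big],\tag{7}
$$
$$
\Pr[v_i<r]\ge E\Big[\sup_{B_i\le x<r}\Big\{G_i(x|B_i)-G_i(B_i|B_i)\frac{r-B_i}{r-x}\Big\};\ B_i<r\Big].\tag{8}
$$

*(d) The sharp lower bound on the revenue of a truthful second-price auction with reserve $r>0$ is*
$$
E\big[\max\{r,B_{(2)}\};\ B_{(1)}\ge r\big]+r\,E\Big[\Big(1-\frac{r-B_{(1)}}{m^*}\Big)_+;\ B_{(1)}<r\Big].\tag{9}
$$

*Proof.* Fix $i$ and $b$. Abbreviate $G(x)=G_i(x|b)$, $m=m_i(b)$ and $\nu=\nu_i(\cdot|b)$.

(a) For markup $z=v-b$ and $d>0$, condition (5) gives $\Gamma(b)-\Gamma(b-d)\ge\Gamma(b)\,d/(z+d)$. Averaging over $v$ yields
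$$
\frac{G(b)-G(b-d)}{d}\ge G(b)\int\frac{\nu(dz)}{z+d}.
$$
Letting $d\downarrow0$ gives (6), by monotone convergence.

Conversely, suppose (6) holds, so that $\nu(\{0\})=0$. Let $D=b-M_i$, conditional on winning. Draw $Z\sim\nu$, and draw $D^*$ with $\Pr[D^*\ge d\mid Z]=Z/(Z+d)$. The map $h\mapsto1/(1+dh)$ is convex and decreasing. So Jensen's inequality and Assumption 2 give
$$
\Pr[D^*\ge d]\ge\frac m{m+d}\ge\frac{G(b-d)}{G(b)}=\Pr[D\ge d].
$$
The quantile coupling therefore has $D\le D^*$. Use this coupling to draw the winner's markup $Z$ given $(B_i,M_i)$. Give each loser a value equal to her bid.

A bidder with $v=b+z>b$ is sure to win. She has $\Gamma(b-d)\le z/(z+d)$, so (5) holds. A bidder with $v=b$ is sure to lose, so (5) holds for her too.

(b) Jensen's inequality and (6) give $\int z\,d\nu\ge m$. The markups $z=tm$ satisfy (6) for every $t\ge1$.

(c) and (d). Let $y=r-b>0$. By Markov's inequality and (6), $\nu([0,y])\le y/m$. Together with $v_j\ge B_j$ for all $j$, this gives (7) and (9).

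For sharpness, take a large $L$ and put $y_L=(1-1/L)y$. If $0<y\le m<L$, let the markup be $y_L$ with probability $y_L(1/m-1/L)$, and let it be $L$ otherwise. In all other cases let the markup be $m$. These laws satisfy (6). For $y>0$, both $\nu([0,y))$ and $\nu([0,y])$ tend to $\min\{1,y/m\}$. In the BCE from (a), losers' values equal their bids, and so the second-highest value is $B_{(2)}$. Dominated convergence shows that (7) and (9) are approached.

It remains to treat (8). Fix $b<r$ and let $u\in[0,1-G(b)]$ be the supremum that appears there. If $v\ge r>x\ge b$, then (5) gives $\Gamma(x)\le\Gamma(b)(r-b)/(r-x)$. Hence
$$
G(x)\le\Pr[v_i<r\mid B_i=b]+G(b)\frac{r-b}{r-x},
$$
which proves (8).

To attain (8), use the classical value $b+m$ whenever it is at least $r$. In that case $u=0$. Otherwise, set $v_i=b$ when $G(b)<G(M_i)\le G(b)+u$, and set $v_i=r$ in all other cases. The first type is sure to lose and has probability $u$. For the second type,
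$$
\Pr[v_i=r,\ M_i\le x\mid B_i=b]=
\begin{cases}
G(x), & x\le b,\\
G(b)+(G(x)-G(b)-u)_+, & x>b.
\end{cases}
$$
Upward deviations are unprofitable by the definition of $u$. Downward deviations are unprofitable at the value $b+m$, and hence at the larger value $r$. The other bidders keep their classical values. ∎

In the example of Section 3.1, GPV gives the value distribution $F(r)=r$. For $r\le1/2$, Theorem 3 gives the sharp bounds $(2-\pi/2)r^2\le F(r)\le2r-r^2$, where $\pi=3.14\ldots$ here.

### 4.2 Independence Does Not Restore Point Identification

STZ obtain point identification from a first-order condition in which the bidder's belief is $G_i(\cdot|b)$. But the bidder also conditions on her value, and bidders with the same bid may hold different beliefs. We show that this gap matters even when values are exactly i.i.d.

Let the bids be regular and i.i.d. Let their quantile function $\beta$ be continuous on $[0,1]$ and $C^1$ on $(0,1)$, with $\beta'>0$. In this subsection we index bids by their quantile $x$, and write
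$$
m(x)=\frac{x\beta'(x)}{n-1},\qquad\xi(x)=\beta(x)+m(x).
$$
The function $\xi$ is nondecreasing. The GPV value distribution $F_0$ is the law of $\xi(X)$ for uniform $X$.

**Theorem 4.** *Suppose that $\beta$ is $C^3$ and $\xi'>0$ on an open interval $J\subset(0,1)$. Let $\chi$ be a $C^2$ function with compact support in $J$. Let $F_\varepsilon$ be the law of*
$$
V_s(X)=\beta(X)+\frac{m(X)}{1+s\varepsilon\chi(X)},
$$
*where $X$ is uniform and $s$ is an independent fair sign. For all small $\varepsilon$, there is an information structure with the following properties:*

1. *The values are i.i.d. from $F_\varepsilon$, and each bidder knows her own.*
2. *A symmetric pure equilibrium generates exactly the observed joint law of bids.*

*As $\varepsilon\to0$, the joint density of the signals relative to the product of their marginals can be made uniformly close to one.*

*If $\chi\not\equiv0$ and $\varepsilon\ne0$, then $F_\varepsilon$ has a larger mean than $F_0$. For each $r\in\xi(J)$, the identified set contains distributions with $F(r)>F_0(r)$ and distributions with $F(r)<F_0(r)$.*

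*Proof.* Bidder $i$ will observe $t_i=(x_i,s_i)$, have value $V_{s_i}(x_i)$, and bid $\beta(x_i)$. Let $\tau$ be the law of $(X,s)$. We perturb $\tau^n$ so that beliefs change while the joint law of values and the joint law of bids stay fixed.

*Step 1: the perturbation.* Put $\sigma=\varepsilon\chi$ and let $T$ be the support of $\chi$. Choose a compact interval $I\subset J$ that contains $T$ in its interior. As $\varepsilon\to0$, both $V_+$ and $V_-$ tend to $\xi$ in $C^2(I)$, and they equal $\xi$ off $T$. So for small $\varepsilon$, each maps $I$ increasingly onto $\xi(I)$. Let $\bar V=(V_++V_-)/2$.

Fix a smooth even function $\psi$ that is supported in $[-2,2]$ and equals $z^2/2$ for $|z|\le1$. Take $\delta>0$ so small that the $3\delta$-neighborhood of $\xi(T)$ lies in $\xi(I)$. For $x\in T$, define
$$
A_x(v)=\lambda(x)\,\delta^2\,\psi\Big(\frac{v-\bar V(x)}{\delta}\Big),\qquad
\lambda(x)=-\frac{1-\sigma(x)^2}{m(x)\bar V'(x)}.
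$$
For $x\notin T$, let $A_x=0$. For $y\in I$, define
$$
\kappa(x;y,s)=s\,\partial_y\big[A_x(V_s(y))\big],\qquad
K(x,y)=\tfrac12\big[A_x(V_+(y))-A_x(V_-(y))\big].
$$
Set both to zero for $y\notin I$. Note that $K(x,y)=0$ for $y\notin T$.

The average of $\kappa$ over $s$ is $\partial_yK$. For any bounded measurable $f$, a change of variables gives
$$
\int f(V_s(y))\,\kappa(x;y,s)\,d\tau(y,s)=\frac12\sum_{s=\pm1}s\int_{\xi(I)}f(v)A_x'(v)\,dv=0.\tag{10}
$$
Give the signals the following density with respect to $\tau^n$:
$$
P(t)=1+\sum_{i\ne j}s_i\,\kappa(x_i;t_j).
$$
We have $|\kappa|=O(\delta)$ uniformly in small $\varepsilon$. So $P$ is positive, and as close to one as we wish, when $\delta$ is small. Fix such a $\delta$.

*Step 2: values and bids.* Integrate a bounded function of the values against $P$. The term $(i,j)$ vanishes when we integrate over $t_j$, by (10). So $P$ is a probability density and the values are i.i.d. from $F_\varepsilon$.

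The term $(i,j)$ also vanishes when we average over $s_i$. So the $x_i$ are i.i.d. uniform, and the bids have law $\phi$.

*Step 3: beliefs.* Fix $t_i=(x,s)$ and average $P$ over the rivals' signs. The rivals' quantiles have conditional density $1+s\sum_{j\ne i}\partial_yK(x,x_j)$. A bid of $\beta(y)$ therefore yields
$$
U(y)=\big(V_s(x)-\beta(y)\big)\big(y^{n-1}+(n-1)sK(x,y)y^{n-2}\big).
$$
Differentiating gives $U'(y)=(n-1)y^{n-2}N(y)$, where
$$
N(y)=V_s(x)-\xi(y)+s\,y^{2-n}\,\partial_y\big[(V_s(x)-\beta(y))K(x,y)y^{n-2}\big].
$$

*Step 4: optimality.* If $x\notin T$, then $N(y)=\xi(x)-\xi(y)$, and $y=x$ is optimal.

Now let $x\in T$. The values $V_\pm(x)$ are symmetric about $\bar V(x)$, with
$$
V_+(x)-\bar V(x)=-\frac{m(x)\sigma(x)}{1-\sigma(x)^2}.
$$
For small $\varepsilon$ they lie within $\delta$ of $\bar V(x)$. Hence $K(x,x)=0$ and
$$
\partial_yK(x,x)=\lambda(x)\big(V_+(x)-\bar V(x)\big)\bar V'(x)=\sigma(x).
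$$
It follows that
$$
N(x)=\big(V_s(x)-\beta(x)\big)\big(1+s\sigma(x)\big)-m(x)=0.
$$
With $\delta$ fixed, the functions $A_x$ are uniformly bounded in $C^3$. So $K(x,\cdot)\to0$ in $C^2(I)$ as $\varepsilon\to0$, uniformly in $x$. Thus $N'=-\xi'+o(1)<0$ on $I$.

Outside $I$ we have $N(y)=V_s(x)-\xi(y)$, with $V_s(x)\in\xi(I)$. So $N\ge0$ to the left of $x$ and $N\le0$ to the right. The bid $\beta(x)$ is globally optimal.

*Step 5: the distribution changes.* The mean of $F_\varepsilon$ exceeds that of $F_0$ by $\int m\sigma^2/(1-\sigma^2)\,dx$.

Finally, let $r=\xi(x_0)$ with $x_0\in J$. Then $F_\varepsilon(r)=(x_++x_-)/2$, where $V_s(x_s)=r$. Put $p=m\chi$, so that $V_s=\xi-s\varepsilon p+\varepsilon^2p^2/m+O(\varepsilon^3)$. Implicit differentiation gives
$$
F_\varepsilon(r)-F_0(r)=\varepsilon^2\Big[\frac{pp'}{(\xi')^2}-\frac{p^2}{m\xi'}-\frac{\xi''p^2}{2(\xi')^3}\Big](x_0)+o(\varepsilon^2).
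$$
We may take $p(x_0)=1$ and choose $p'(x_0)$ freely. So both signs occur. ∎

## 5 Inference on Sharp Sets in Common Value Auctions

Consider a first-price auction with bids and values in $[0,H]$, where $H<\infty$. Let $P_1$ and $P_2$ be the distribution functions of $B_{(1)}$ and $B_{(2)}$. Moving all bids above $t$ down to $t$, or all bids below $t$ up to $t$, one bidder at a time, gives
$$
\rho^-(c)\ge\int_t^H(1-P_1)+(t-c)\big(1-P_2(t)\big),\qquad
\rho^+(c)\ge(c-t)P_1(t)-\frac1{n-1}\int_0^tP_1.\tag{11}
$$
For regular i.i.d. bids, $cq-k(q)$ is concave and is the same for every bidder and bid. So maximizing over $t$ gives equality in (11). In that case the sharp set depends only on $P_1$ and $P_2$.

**Corollary 2.** *Given $N$ independent auctions, replace $P_1$ and $P_2$ by their empirical versions in (11). Let $\hat\Pi$ be the set of distributions for which $E(v-c)_+$ and $E(c-v)_+$ are at least the respective right sides of (11) minus $2H\sqrt{\log(4/\alpha)/(2N)}$, for all $c,t\in[0,H]$. Then $\Pr[\Pi\subseteq\hat\Pi]\ge1-\alpha$.*

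*Proof.* The Dvoretzky–Kiefer–Wolfowitz inequality (Massart, 1990) bounds the probability that an empirical distribution function has uniform error above $\eta$ by $2e^{-2N\eta^2}$. If both errors are at most $\eta$, each right side of (11) moves by at most $2H\eta$. Apply a union bound and Theorem 1(a). ∎

## 6 Conclusion

With unknown information and common values, bids bound the dispersion of the value from below and place its mean in an explicit interval that starts at observed revenue. With private values, they bound bidder surplus from below, and the classical inversion attains that bound. Independence of values does not restore point identification.

Two sets remain without a closed form. For first-price auctions with three or more dependent bids, we have the sharp mean interval and the bounds of Theorem 1, but the inner and outer bounds need not coincide. For independent private values, Theorem 3 gives valid bounds and Theorem 4 rules out point identification, but we have not characterized the sharp set. Our results also assume a bid density, so they do not cover discrete bids or ties.

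## References

Armstrong, T. (2013). Bounds in auctions with unobserved heterogeneity. *Quantitative Economics* 4, 377–415.

Bergemann, D., B. Brooks and S. Morris (2015). The limits of price discrimination. *American Economic Review* 105, 921–957.

Bergemann, D., B. Brooks and S. Morris (2017). First-price auctions with general information structures: Implications for bidding and revenue. *Econometrica* 85, 107–143.

Bergemann, D., B. Brooks and S. Morris (2020). Countering the winner's curse: Optimal auction design in a common value model. *Theoretical Economics* 15.

Bergemann, D., B. Brooks and S. Morris (2022). Counterfactuals with latent information. *American Economic Review* 112.

Bergemann, D. and S. Morris (2016). Bayes correlated equilibrium and the comparison of information structures in games. *Theoretical Economics* 11, 487–522.

Bulow, J. and P. Klemperer (2002). Prices and the winner's curse. *RAND Journal of Economics* 33.

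Chassang, S., K. Kawai, J. Nakabayashi and J. Ortner (2022). Robust screens for noncompetitive bidding in procurement auctions. *Econometrica* 90.

Doval, L., R. Eilat, T. Liu and Y. Zhou (2024). Revealed information. arXiv:2411.13293.

Guerre, E., I. Perrigne and Q. Vuong (2000). Optimal nonparametric estimation of first-price auctions. *Econometrica* 68, 525–574.

Haile, P. and E. Tamer (2003). Inference with an incomplete model of English auctions. *Journal of Political Economy* 111, 1–51.

Laffont, J.-J. and Q. Vuong (1996). Structural analysis of auction data. *American Economic Review, Papers and Proceedings* 86.

Li, T., I. Perrigne and Q. Vuong (2002). Structural estimation of the affiliated private value auction model. *RAND Journal of Economics* 33, 171–193.

Massart, P. (1990). The tight constant in the Dvoretzky–Kiefer–Wolfowitz inequality. *Annals of Probability* 18.

Milgrom, P. and R. Weber (1982). A theory of auctions and competitive bidding. *Econometrica* 50, 1089–1122.

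Myerson, R. (1981). Optimal auction design. *Mathematics of Operations Research* 6, 58–73.

Nekipelov, D., V. Syrgkanis and É. Tardos (2015). Econometrics for learning agents. *ACM Conference on Economics and Computation*.

Strassen, V. (1965). The existence of probability measures with given marginals. *Annals of Mathematical Statistics* 36, 423–439.

Syrgkanis, V., E. Tamer and J. Ziani (2017). Inference on auctions with weak assumptions on information. arXiv:1710.03830.

Tang, X. (2011). Bounds on revenue distributions in counterfactual auctions with reserve prices. *RAND Journal of Economics* 42.

Zhang, L. (2026). Coarse revenue guarantee in first price auction and beyond. arXiv:2610.24901.
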